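\documentclass[a4paper,10pt]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of existence, concentration and uniqueness\\
for the endemic state of a multi-host model with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the stationary problem for a nonlocal model of a plant pathogen adapting to several hosts. For two hosts, Burie, Ducrot, Griette and Richard found the threshold for the existence of an endemic state. For a mutation kernel of small width $\ep$, they also showed that this state is unique and equals the sum of the single-host states up to $o(\ep^\infty)$. We give short, self-contained proofs of these three theorems. Existence follows from Schauder's theorem. The asymptotic shape and the uniqueness are two cases of one inequality, which comes from an exact difference formula for the single-host map. The argument uses neither attractors nor topological degree. It covers any number of hosts and removes an additional hypothesis made for hosts at the epidemic threshold.
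\end{abstract}

\vspace{0.2in}\noindent\textbf{Keywords:} Nonlocal equation, endemic equilibrium, concentration, uniqueness, selection-mutation model.

\vspace{0.1in}\noindent\textbf{2020 Mathematics Subject Classification:} 45G10, 45M20, 47H10, 92D10, 92D30.

\section{Introduction}

This paper is about the equilibria of the system
\begin{equation}\label{model}
\begin{dcases}
S_k'(t)=\xi_k\Lambda-\theta S_k(t)-S_k(t)\int_{\R^N}\beta_k(y)A(t,y)\,\dd y,\\
\partial_t I_k(t,x)=\beta_k(x)S_k(t)A(t,x)-(\theta+d_k(x))I_k(t,x),\\
\partial_t A(t,x)=-\delta A(t,x)+\sum_{k=1}^K\int_{\R^N}m_\ep(x-y)r_k(y)I_k(t,y)\,\dd y,
\end{dcases}
\end{equation}
in which a pathogen with phenotypic trait $x\in\R^N$ spreads among plant hosts $k=1,\dots,K$, with $K\geq2$. The model goes back to Lo Iacono, van den Bosch and Paveley \cite{LBP}.

The unknowns are the healthy tissue $S_k$, the infected tissue $I_k$ and the airborne spores $A$. Host $k$ receives new tissue at rate $\xi_k\Lambda$, while tissue and spores die at rates $\theta$ and $\delta$. The trait determines the infection efficiency $\beta_k$, the sporulation rate $r_k$ and the additional removal rate $d_k$ of infected tissue. Mutations follow the law
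\[
m_\ep(x)=\ep^{-N}m(x/\ep),\qquad \ep>0,
\]
where $m$ is a probability density.

The equilibria of the single-host model were analysed by Djidjou-Demasse, Ducrot and Fabre \cite{DDF}, and the multi-host model is applied to the deployment of resistant cultivars in \cite{FBD}. Among related works, Calsina and Farkas \cite{CF} give general existence results for equations whose nonlinearity depends on finitely many functionals of the unknown. Uniqueness and stability in selection-mutation equations are studied in \cite{Cov,CG}.

The closest work is that of Burie, Ducrot, Griette and Richard \cite{BDGR}, to whom the results below are due when $K=2$. They obtain existence from global attractors and uniform persistence, and the asymptotic shape from resolvent and spectral projection estimates. For uniqueness they locate the spectrum of the linearisation at every endemic state, then count these states with the Leray--Schauder degree. We know of no other proof of their shape and uniqueness theorems. Our aim is to give a simpler proof of all three results.

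\medskip

As in \cite{BDGR}, we begin by eliminating $S_k$ and $I_k$. Define the fitness $\Psi_k$, the weight $w_k$ and the linear form $\ell_k$ by
\[
\Psi_k=\frac{\beta_kr_k}{\delta(\theta+d_k)},\qquad
w_k=\frac{\xi_k\Lambda}{\theta}\Psi_k,\qquad
\ell_k(u)=\frac1\theta\int_{\R^N}\beta_ku .
\]
At an equilibrium,
\begin{equation}\label{SI}
S_k=\frac{\xi_k\Lambda}{\theta(1+\ell_k(A))},\qquad I_k=\frac{\beta_kS_kA}{\theta+d_k}.
\end{equation}
The equilibria therefore correspond to the solutions $A\in L^1_+(\R^N)$ of $A=T^\ep(A)$, where
\[
T^\ep=\sum_kT_k^\ep,\qquad
T_k^\ep(u)=\frac{L_k^\ep u}{1+\ell_k(u)},\qquad
L_k^\ep u=m_\ep\star(w_ku).
\]
Fixed points are always understood to lie in $L^1_+(\R^N)$. The nonzero ones are called \emph{endemic}.

Our proof exploits the fact that $T_k^\ep$ is linear-fractional. For $u,v\in L^1_+(\R^N)$ we have
$(1+\ell_k(u))T_k^\ep(v)=L_k^\ep v+\ell_k(u-v)T_k^\ep(v)$, and hence
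\begin{equation}\label{difference}
(1+\ell_k(u))\big(T_k^\ep(u)-T_k^\ep(v)\big)=L_k^\ep(u-v)-\ell_k(u-v)\,T_k^\ep(v).
\end{equation}
Unlike a linearisation, this formula has no remainder, so it can be used without knowing that $u$ and $v$ are close. Together with one linear estimate, it yields an inequality comparing an endemic fixed point with an arbitrary nonnegative function $v$. Taking for $v$ a single-host equilibrium gives the shape. Taking for $v$ a second endemic fixed point gives uniqueness.

Section \ref{Sec:Main} contains the statements. Existence, shape and uniqueness are proved in Sections \ref{Sec:Existence}, \ref{Sec:Shape} and \ref{Sec:Uniqueness}. The facts we need about the linear operators $L_k^\ep$ are proved in Appendix \ref{Appendix}. No result of \cite{BDGR} or \cite{DDF} is assumed.

\section{Main results and comments}\label{Sec:Main}

The following hypotheses are in force throughout.

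\begin{assumption}\label{As:basic}
The data satisfy three conditions.
\begin{enumerate}[label={\bf\alph*)}]
\item The numbers $\xi_k,\Lambda,\theta,\delta$ are positive, and $\sum_k\xi_k=1$.
\item The coefficients $\beta_k,d_k,r_k:\R^N\to[0,\infty)$ are bounded and continuous. Each $\Psi_k$ is nonzero and tends to $0$ at infinity.
\item The kernel $m$ is a bounded, even probability density, and $m>0$ a.e.
\end{enumerate}
\end{assumption}

Set $L^\ep=\sum_kL_k^\ep$. We write $\sigma(\cdot)$ and $r_\sigma(\cdot)$ for the spectrum and the spectral radius on $L^1(\R^N)$. Let $E$ be the space of bounded, continuous, integrable real functions on $\R^N$, with norm $\|u\|_E=\|u\|_{L^1}+\|u\|_{L^\infty}$ and nonnegative cone $E_+$.

\begin{theorem}[Existence of endemic states]\label{Thm:existence}
Let Assumption \ref{As:basic} hold and let $\ep>0$.
\begin{enumerate}
\item[(i)] If $r_\sigma(L^\ep)\leq1$, the only fixed point of $T^\ep$ is $0$.
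\item[(ii)] If $r_\sigma(L^\ep)>1$, then $T^\ep$ has an endemic fixed point. Every such fixed point belongs to $E$, is positive everywhere, and is bounded in $L^1(\R^N)$ by a constant independent of $\ep$.
\end{enumerate}
\end{theorem}

For the limit $\ep\to0$ we need two more hypotheses. The first makes the coupling between the hosts weak.

\begin{assumption}\label{As:supports}
For every $n\in\N$, $\|x\|^nm(x)\to0$ as $\|x\|\to\infty$. The sets $\Sigma_k=\operatorname{supp}\beta_k$ are compact and pairwise disjoint.
\end{assumption}

The basic reproduction numbers are then
\[
R_{0,k}=\|w_k\|_{L^\infty},\qquad R_0=\Big\|\sum_kw_k\Big\|_{L^\infty}=\max_kR_{0,k}.
\]
The operator $L_k^\ep$ is compact and has real spectrum (see Appendix \ref{Appendix}). We denote the two largest points of this spectrum by $\lambda_k^{\ep,1}=r_\sigma(L_k^\ep)$ and $\lambda_k^{\ep,2}<\lambda_k^{\ep,1}$.

\begin{assumption}[Spectral gap]\label{As:gap}
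For each $k$ with $R_{0,k}>1$, there is $n_k\in\N$ such that
\[
\liminf_{\ep\to0}\ep^{-n_k}\big(\lambda_k^{\ep,1}-\lambda_k^{\ep,2}\big)>0.
\]
\end{assumption}

As usual, $o(\ep^\infty)$ stands for a quantity that is $o(\ep^n)$ for every $n\in\N$.

\begin{theorem}[Asymptotic shape]\label{Thm:shape}
Let Assumptions \ref{As:basic}--\ref{As:gap} hold, with $R_0>1$. For small $\ep$, let $A_k^{\ep,*}$ be the unique nonzero fixed point of $T_k^\ep$ if $R_{0,k}>1$, and let $A_k^{\ep,*}=0$ otherwise. Then, uniformly over the endemic fixed points $A^\ep$ of $T^\ep$,
\[
\Big\|A^\ep-\sum_kA_k^{\ep,*}\Big\|_E=o(\ep^\infty)\qquad\text{as }\ep\to0.
\]
\end{theorem}

\begin{corollary}[Concentration]\label{Cor}
Suppose in addition that, for every $k$, $R_{0,k}>1$ and $\Psi_k$ attains its maximum at a single point $x_k$. Let $\boldsymbol\delta_{x_k}$ be the Dirac mass at $x_k$. As $\ep\to0$, the endemic equilibria of \eqref{model} satisfy
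\[
S_k^\ep\to\frac1{\Psi_k(x_k)},\qquad
I_k^\ep\rightharpoonup\frac{\theta(R_{0,k}-1)}{\Psi_k(x_k)(\theta+d_k(x_k))}\,\boldsymbol\delta_{x_k},\qquad
A^\ep\rightharpoonup\sum_k\frac{\theta(R_{0,k}-1)}{\beta_k(x_k)}\,\boldsymbol\delta_{x_k},
\]
where $\rightharpoonup$ denotes convergence against bounded continuous functions.
\end{corollary}

\begin{theorem}[Uniqueness]\label{Thm:uniqueness}
Let Assumptions \ref{As:basic}--\ref{As:gap} hold, with $R_0>1$. For all sufficiently small $\ep$, the map $T^\ep$ has exactly one endemic fixed point.
\end{theorem}

For $K=2$, these statements contain Theorems 2.1, 2.2 and 2.5 and Corollary 2.4 of \cite{BDGR}, and they are somewhat stronger. When $R_{0,k}=1$, the uniqueness theorem of \cite{BDGR} assumes that $r_\sigma(L_k^\ep)\leq1-C\ep^n$ for some $C,n>0$. Lemma \ref{Lem:small-eps} shows that this always holds with $n=2$. Moreover, the shape estimate holds in $L^\infty$ as well as in $L^1$, no gap is required when $R_{0,k}\leq1$, and the local suprema of $m$ need not be integrable. The local stability result \cite[Lemma 5.1]{BDGR}, which serves there as a step towards uniqueness, is neither used nor reproved here.

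Several ingredients come from \cite{BDGR}: the a priori bounds of Lemma \ref{Lem:apriori}, the smallness of the coupling, the symmetry of $L_k^\ep$ in a weighted space, and the triangular form of the linearisation at $A_k^{\ep,*}$. This triangular form, which underlies Lemma \ref{Lem:linear}, is an instance of Brauer's observation on rank-one perturbations along an eigenvector \cite{Bra}. An orthogonal splitting along a positive state is also used by Coville \cite{Cov} for a perturbed selection-mutation equation. Adding a small positive source, as in Section \ref{Sec:Existence}, is a classical device for fixed points in cones \cite{Kra}. The simplification comes from using \eqref{difference} to reduce both shape and uniqueness to Lemma \ref{Lem:linear}.

\section{Proof of Theorem \ref{Thm:existence}}\label{Sec:Existence}

From now on we omit the superscript $\ep$, and write $\lambda_k=r_\sigma(L_k)$. Lemma \ref{Lem:principal} applies to each $L_k$, with weight $w_k$, and to $L$, with weight $\sum_kw_k$.

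Since $w_k\leq M_k\beta_k/\theta$ with $M_k=\xi_k\Lambda\|r_k\|_{L^\infty}/(\delta\theta)$, we have
\begin{equation}\label{mass}
\|T_k(u)\|_{L^1}=\frac{\|w_ku\|_{L^1}}{1+\ell_k(u)}\leq M_k,\qquad u\in L^1_+(\R^N).
\end{equation}
Set $M=\sum_kM_k$.

\begin{lemma}\label{Lem:apriori}
Every endemic fixed point $A$ of $T$ belongs to $E$, is positive everywhere, and satisfies
\[
\|A\|_{L^1}\leq M,\qquad \ell_k(A)>0,\qquad 1+\ell_k(A)\geq\lambda_k\qquad(1\leq k\leq K).
\]
\end{lemma}

\begin{proof}
The function $A=T(A)$ is the convolution of $m_\ep$ with a nonzero element of $L^1_+(\R^N)$. It therefore belongs to $E$ and is positive. As $\beta_k\not\equiv0$, we get $\ell_k(A)>0$. The $L^1$ bound follows from \eqref{mass}. Finally, $T_k(A)\leq A$ reads $L_kA\leq(1+\ell_k(A))A$, and Lemma \ref{Lem:principal}(b) gives the last inequality.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:existence} (i)}

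If $A$ is an endemic fixed point, then
\[
LA=\sum_k(1+\ell_k(A))T_k(A)\geq\big(1+\min_k\ell_k(A)\big)A.
\]
Lemma \ref{Lem:principal}(b) gives $r_\sigma(L)\geq1+\min_k\ell_k(A)>1$.\qed

\subsection{Proof of Theorem \ref{Thm:existence} (ii)}

We use Schauder's theorem \cite{Dei}: a continuous self-map of a nonempty closed bounded convex subset of a Banach space has a fixed point if its image is relatively compact.

Let $\mathcal B=\{u\in L^1_+(\R^N):\|u\|_{L^1}\leq M+1\}$. The map $T$ is continuous on $\mathcal B$, and $T(\mathcal B)$ is relatively compact because the $L_k$ are compact. For $0<\eta\leq1$, the map $u\mapsto T(u)+\eta m$ sends $\mathcal B$ into itself by \eqref{mass}, so it has a fixed point $u_\eta$. We have $u_\eta>0$ a.e. and
\[
Lu_\eta=\sum_k(1+\ell_k(u_\eta))T_k(u_\eta)\leq\big(1+\max_k\ell_k(u_\eta)\big)u_\eta .
\]
Hence $\max_k\ell_k(u_\eta)\geq r_\sigma(L)-1$ by Lemma \ref{Lem:principal}(b). Along some sequence $\eta\to0$, $u_\eta=T(u_\eta)+\eta m$ converges in $L^1(\R^N)$ to a fixed point $A$ of $T$. It is endemic, since $\max_k\ell_k(A)\geq r_\sigma(L)-1>0$. The remaining assertions are in Lemma \ref{Lem:apriori}.\qed

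\section{Proof of Theorem \ref{Thm:shape}}\label{Sec:Shape}

Assumptions \ref{As:basic}--\ref{As:gap} hold in this section and the next. The strength of the coupling is measured by
\[
\omega=\operatorname*{ess\,sup}_{\|x\|\geq D}m_\ep(x),\qquad D=\min_{j\neq k}\operatorname{dist}(\Sigma_j,\Sigma_k)>0.
\]
By Assumption \ref{As:supports}, $\omega=o(\ep^\infty)$, so we can afford to lose fixed powers of $\ep$. Accordingly we write
\[
a\lesssim b\qquad\text{if}\qquad a\leq C\ep^{-p}\,b\quad\text{for }0<\ep\leq\ep_0,
\]
where $C,p,\ep_0>0$ depend only on the data of the model. In particular, a nonnegative quantity that is $\lesssim\omega$ is $o(\ep^\infty)$. We also set $|u|_k=\max_{\Sigma_k}|u|$ and $\lambda_k'=\lambda_k^{\ep,2}$.

\subsection{Preliminary estimates}

By Lemma \ref{Lem:small-eps}(b), $\lambda_k\to R_{0,k}>0$, and $\lambda_k\leq1-c\ep^2$ if $R_{0,k}\leq1$. Thus, for small $\ep$, we have $\lambda_k>1$ if and only if $R_{0,k}>1$, and
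\begin{equation}\label{nondegenerate}
1\lesssim|\lambda_k-1|,\qquad 1\lesssim\max(1,\lambda_k)-\lambda_k'.
\end{equation}
The second bound is Assumption \ref{As:gap} when $R_{0,k}>1$, and follows from the first otherwise.

Let $\phi_k\in E$ be a positive eigenfunction of $L_k$ for $\lambda_k$. A nonzero fixed point $u$ of $T_k$ solves $L_ku=(1+\ell_k(u))u$. By Lemma \ref{Lem:principal}(b) and (c), this holds exactly when $1+\ell_k(u)=\lambda_k$ and $u$ is a positive multiple of $\phi_k$. So $A_k^*$ is well defined for small $\ep$, and in all cases
\begin{equation}\label{single}
A_k^*=\frac{(\lambda_k-1)^+}{\ell_k(\phi_k)}\,\phi_k,\qquad T_k(A_k^*)=A_k^*.
\end{equation}

\begin{lemma}\label{Lem:coupling}
For $u,v\in E_+$ and $j\neq k$,
\begin{align}
\|T_k(u)\|_E&\lesssim1, & \|T_k(u)-T_k(v)\|_E&\lesssim|u-v|_k,\label{own}\\
|T_k(u)|_j&\lesssim\omega, & |T_k(u)-T_k(v)|_j&\lesssim\omega\,|u-v|_k.\label{cross}
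\end{align}
\end{lemma}

\begin{proof}
If $f\in L^1(\R^N)$ vanishes outside $\Sigma_k$, then
\[
\|m_\ep\star f\|_E\leq(1+\ep^{-N}\|m\|_{L^\infty})\|f\|_{L^1},\qquad |m_\ep\star f|_j\leq\omega\|f\|_{L^1}.
\]
Taking $f=w_ku/(1+\ell_k(u))$ and using \eqref{mass} gives the two bounds on the left. For those on the right, take $f=w_k(u-v)$ and use \eqref{difference}, noting that $\|f\|_{L^1}+|\ell_k(u-v)|\lesssim|u-v|_k$.
\end{proof}

The next lemma is the only place where the spectral gap is used.

\begin{lemma}\label{Lem:linear}
For all $\mu\geq\max(1,\lambda_k)$ and $h\in E$,
\[
|h|_k\lesssim\big|\mu h-L_kh+\ell_k(h)A_k^*\big|_k .
\]
\end{lemma}

\begin{proof}
Let $\langle u,v\rangle=\int w_kuv$ and $\|u\|_w=\langle u,u\rangle^{1/2}$, and normalise $\phi=\phi_k$ by $\|\phi\|_w=1$. Since $w_k$ is bounded and supported in $\Sigma_k$, every $u\in E$ satisfies
\begin{equation}\label{norms}
|L_ku|_k\lesssim\|w_ku\|_{L^1}\lesssim\|u\|_w\lesssim|u|_k .
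\end{equation}
In particular $|\phi|_k=|L_k\phi|_k/\lambda_k\lesssim1$. Also $|A_k^*|_k\lesssim1$, by \eqref{single} and \eqref{own}.

Set $g=\mu h-L_kh+\ell_k(h)A_k^*$, and write $h=t\phi+z$ with $t\in\R$ and $\langle z,\phi\rangle=0$. By \eqref{single}, $\ell_k(\phi)A_k^*=(\lambda_k-1)^+\phi$, so that
\[
g=(\mu z-L_kz)+\Big[\big(\mu-\min(1,\lambda_k)\big)t\phi+\ell_k(z)A_k^*\Big].
\]
The first term is orthogonal to $\phi$ by the symmetry \eqref{symmetry}. The bracket is a multiple of $\phi$, and so it equals $\langle g,\phi\rangle\phi$. Thus, at every point of $\R^N$,
\begin{align}
\mu z-L_kz&=g-\langle g,\phi\rangle\phi,\label{eq:z}\\
\big(\mu-\min(1,\lambda_k)\big)t\phi&=\langle g,\phi\rangle\phi-\ell_k(z)A_k^*.\label{eq:t}
\end{align}
Pairing \eqref{eq:z} with $z$ and using Lemma \ref{Lem:small-eps}(a), we get $(\mu-\lambda_k')\|z\|_w^2\leq\|g\|_w\|z\|_w$. Hence $\|z\|_w\lesssim|g|_k$, by \eqref{nondegenerate} and \eqref{norms}. Since $\mu\geq1$, \eqref{eq:z} and \eqref{norms} now give
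\[
|z|_k\leq|L_kz|_k+|g|_k+\|g\|_w|\phi|_k\lesssim|g|_k .
\]
Finally, $\mu-\min(1,\lambda_k)\geq|\lambda_k-1|$, so \eqref{eq:t} and \eqref{nondegenerate} give $|t\phi|_k\lesssim|g|_k+|z|_k\lesssim|g|_k$.
\end{proof}

We can now state the inequality from which both remaining theorems follow.

\begin{lemma}\label{Lem:key}
If $A$ is an endemic fixed point of $T$ and $v\in E_+$, then for every $k$,
\begin{equation}\label{key}
|A-v|_k\lesssim\big|(A-T_k(A))-(v-T_k(v))\big|_k+|T_k(v)-A_k^*|_k\,|A-v|_k .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=A-v$ and $\mu=1+\ell_k(A)$. By \eqref{difference},
\[
\mu h-L_kh+\ell_k(h)A_k^*=\mu\big[(A-T_k(A))-(v-T_k(v))\big]-\ell_k(h)\big(T_k(v)-A_k^*\big).
\]
Lemma \ref{Lem:apriori} gives $\max(1,\lambda_k)\leq\mu\leq1+M\|\beta_k\|_{L^\infty}/\theta$. As $|\ell_k(h)|\lesssim|h|_k$, Lemma \ref{Lem:linear} yields \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:shape}}

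Let $A$ be an endemic fixed point and take $v=A_k^*$ in \eqref{key}. Since $T_k(A_k^*)=A_k^*$, we obtain from \eqref{cross} that
\[
|A-A_k^*|_k\lesssim|A-T_k(A)|_k\leq\sum_{j\neq k}|T_j(A)|_k\lesssim\omega .
\]
By \eqref{own}, it follows that
\begin{equation}\label{shape}
\|T_k(A)-A_k^*\|_E=\|T_k(A)-T_k(A_k^*)\|_E\lesssim\omega .
\end{equation}
Summing over $k$ gives $\|A-\sum_kA_k^*\|_E\lesssim\omega$, which proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{Cor}]
Normalise $\phi_k$ by $\int\phi_k=1$. Integrating $L_k\phi_k=\lambda_k\phi_k$ gives
\[
\int_{\R^N}(R_{0,k}-w_k)\phi_k=R_{0,k}-\lambda_k\to0 .
\]
The function $R_{0,k}-w_k$ is nonnegative, and has a positive infimum outside each neighbourhood of $x_k$. Hence $\phi_k\rightharpoonup\boldsymbol\delta_{x_k}$ and $\ell_k(\phi_k)\to\beta_k(x_k)/\theta>0$. The limit of $A$ follows from \eqref{single} and Theorem \ref{Thm:shape}. Since $\beta_k(x_j)=0$ for $j\neq k$, we get $1+\ell_k(A)\to R_{0,k}$, and \eqref{SI} gives the other two limits.
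\end{proof}

\section{Proof of Theorem \ref{Thm:uniqueness}}\label{Sec:Uniqueness}

Since $L\phi_k\geq\lambda_k\phi_k$, Lemma \ref{Lem:principal}(b) gives $r_\sigma(L)\geq\max_k\lambda_k$, which exceeds $1$ for small $\ep$. An endemic fixed point then exists by Theorem \ref{Thm:existence}.

Let $A$ and $\tilde A$ be two endemic fixed points, and set $\Delta=\max_k|A-\tilde A|_k$. Taking $v=\tilde A$ in \eqref{key}, we find
\[
|A-\tilde A|_k\lesssim\sum_{j\neq k}|T_j(A)-T_j(\tilde A)|_k+|T_k(\tilde A)-A_k^*|_k\,\Delta\lesssim\omega\Delta,
\]
by \eqref{cross} and by \eqref{shape} applied to $\tilde A$. Thus $\Delta\leq C\ep^{-p}\omega\Delta$, with $C$ and $p$ independent of $\ep$, $A$ and $\tilde A$. For small $\ep$ we have $C\ep^{-p}\omega<1$, so $\Delta=0$. As $T(u)$ depends only on the values of $u$ on $\bigcup_k\Sigma_k$, we conclude that $A=T(A)=T(\tilde A)=\tilde A$.\qed

\appendix

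\section{Spectral properties of the linear operators}\label{Appendix}

Let $m$ satisfy Assumption \ref{As:basic} c), and let $w:\R^N\to[0,\infty)$ be continuous, nonzero and tending to $0$ at infinity. In this appendix,
\[
Lu=m_\ep\star(wu),\qquad\lambda=r_\sigma(L),\qquad\langle u,v\rangle=\int_{\R^N}wuv .
\]
Since $m_\ep\in L^1\cap L^\infty$, we have $Lu\in E$ whenever $wu\in L^1$. If moreover $wu$ is nonnegative and nonzero, then $Lu>0$ everywhere. As $m$ is even, Fubini's theorem gives
\begin{equation}\label{symmetry}
\langle Lu,v\rangle=\langle u,Lv\rangle\qquad\text{whenever }wu,\,wv\in L^1(\R^N).
\end{equation}
The following facts are standard (compare \cite{DDF} and \cite[Appendix A]{BDGR}), except perhaps for the upper bound in Lemma \ref{Lem:small-eps}(b) in this generality. The order $\ep^2$ in that bound is familiar from nonlocal Dirichlet problems \cite{GR}.

\begin{lemma}\label{Lem:principal}
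For every $\ep>0$, the following properties hold.
\begin{enumerate}[label=(\alph*)]
\item The operator $L$ is compact on $L^1(\R^N)$, $\lambda>0$, and $L\phi=\lambda\phi$ for some everywhere positive $\phi\in E$.
\item Let $wu\in L^1_+(\R^N)\setminus\{0\}$ and $\mu\in\R$. If $Lu\leq\mu u$ a.e. on $\{w>0\}$, then $\lambda\leq\mu$. If $Lu\geq\mu u$ a.e. on $\{w>0\}$, then $\lambda\geq\mu$.
\item Every solution $\psi\in L^1(\R^N)$ of $L\psi=\lambda\psi$ is a multiple of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $y\mapsto w(y)m_\ep(\cdot-y)$ is continuous from $\R^N$ to $L^1(\R^N)$ and tends to $0$ at infinity. Its range is thus relatively compact, and so has a compact closed convex hull. This hull contains $Lu=\int u(y)w(y)m_\ep(\cdot-y)\,\dd y$ for every probability density $u$. Hence $L$ is compact.

Let $\chi_B$ be the indicator function of a closed ball $B\subset\{w>0\}$. As $L\chi_B$ is continuous and positive, $L\chi_B\geq c\chi_B$ for some $c>0$. Thus $\|L^n\|\geq c^n$ and $\lambda\geq c$. The Krein--Rutman theorem \cite{Dei} states that if a compact positive operator on $L^1$ has a positive spectral radius, then this radius is an eigenvalue with a nonnegative eigenfunction. This gives $\phi$, and $\phi=L\phi/\lambda$ is positive and belongs to $E$.

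(b) By \eqref{symmetry}, $\langle Lu,\phi\rangle=\lambda\langle u,\phi\rangle$, and $0<\langle u,\phi\rangle<\infty$.

(c) We may take $\psi$ real and, after subtracting a multiple of $\phi$, assume $\langle\psi,\phi\rangle=0$. If $w\psi$ were nonzero, it would take both signs, and then $L|\psi|>|L\psi|=\lambda|\psi|$ everywhere. This contradicts $\langle L|\psi|,\phi\rangle=\lambda\langle|\psi|,\phi\rangle$. So $w\psi=0$ and $\psi=L\psi/\lambda=0$.
\end{proof}

\begin{lemma}\label{Lem:small-eps}
Suppose that $w$ has compact support, and set $R=\max w$.
\begin{enumerate}[label=(\alph*)]
\item The spectrum of $L$ is real. With $\lambda'=\max(\sigma(L)\setminus\{\lambda\})$, we have $\langle Lz,z\rangle\leq\lambda'\langle z,z\rangle$ for all $z\in E$ such that $\langle z,\phi\rangle=0$.
\item We have $\lambda\to R$ as $\ep\to0$, and there is $c>0$ such that $\lambda\leq R(1-c\ep^2)$ for $0<\ep\leq1$.
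\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $w\,\dd x$ is finite and the kernel $m_\ep(x-y)$ is bounded and symmetric. So $L$ is a self-adjoint Hilbert--Schmidt operator on $H=L^2(w\,\dd x)$. For $\nu\neq0$, the formula $\psi=L\psi/\nu$ shows that an eigenfunction in $L^1(\R^N)$ restricts to a nonzero element of $H$. The same formula extends an eigenfunction in $H$ to one in $L^1(\R^N)$. The nonzero eigenvalues and their eigenspaces are therefore the same in both spaces. The claim follows from the spectral theorem and Lemma \ref{Lem:principal}(c).

(b) For a closed ball $B\subset\{w>0\}$, we have $L\chi_B\to w\chi_B$ in $L^1(\R^N)$ as $\ep\to0$. Hence, by the Rayleigh principle in $H$,
\[
\lambda\geq\frac{\langle L\chi_B,\chi_B\rangle}{\langle\chi_B,\chi_B\rangle}\xrightarrow[\ep\to0]{}\frac{\int_Bw^2}{\int_Bw}\geq\min_Bw .
\]
Shrinking $B$ to a maximum point of $w$ gives $\liminf_{\ep\to0}\lambda\geq R$.

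For the upper bound, fix $a\in\R^N\setminus\{0\}$ so small that $\cos(a\cdot x)\geq\frac12$ on $\operatorname{supp}w$, and let $u(x)=1+\cos(a\cdot x)\geq0$. Since $m$ is even,
\[
m_\ep\star u=u-q\cos(a\cdot x),\qquad q=\int_{\R^N}m(y)\big(1-\cos(\ep a\cdot y)\big)\,\dd y .
\]
On $\operatorname{supp}w$ we have $\cos(a\cdot x)\geq u/3$, and thus $Lu\leq R\,m_\ep\star u\leq R(1-q/3)u$. Lemma \ref{Lem:principal}(b) gives $\lambda\leq R(1-q/3)$. Finally, $1-\cos s\geq s^2/3$ for $|s|\leq1$, so for $\ep\leq1$,
\[
q\geq\frac{\ep^2}{3}\int_{|a\cdot y|\leq1}m(y)(a\cdot y)^2\,\dd y .
\]
The last integral is positive and independent of $\ep$.
\end{proof}

\end{document}
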